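\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Db}{\mathrm{D}^{b}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\env}{\mathsf{env}}
\newcommand{\Vect}{\mathrm{Vec}}
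\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\cd}{cd}

\title[Relative modular objects and Serre duality]{Relative modular objects and Serre duality for tensor functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shimizu computed the relative modular object of a tensor functor that preserves projective objects and goes between finite tensor categories. We remove both hypotheses: the formula holds for every tensor functor between tensor categories that have modular objects, in a homological sense. We also prove an existence theorem that does not presuppose modular objects. If a surjective tensor functor has finite cohomology, vanishing in high degrees, then its derived adjoints differ by an invertible object and a shift, provided that the functor is central, or comes from a noetherian Hopf algebra, or has cohomological dimension at most one. The Frobenius property of extensions of finite-dimensional Hopf algebras and Serre duality on flag varieties are special cases.
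\end{abstract}

\maketitle

\section{Introduction}

Induction and coinduction along an extension of finite-dimensional Hopf algebras differ by a character, which Fischman, Montgomery and Schneider \cite{FMS} expressed through modular functions. Shimizu \cite{Sh1} found the categorical form of this result. Let $F\colon \cC\to\cD$ be a tensor functor between finite tensor categories, with left adjoint $L$ and right adjoint $R$. Suppose that $F$ is \emph{perfect}, that is, $R$ is exact. Then $R\cong L(\chi_F\otimes -)$ for an invertible object $\chi_F$, the \emph{relative modular object}, and the main theorem of \cite{Sh1} states that
\begin{equation}\label{eq:Sh}
\chi_F\cong F(\alpha_\cC)\otimes\alpha_\cD^*\cong\alpha_\cD^*\otimes F(\alpha_\cC).
\end{equation}
Here $\alpha_\cC$ is the \emph{modular object}, the dual of the distinguished invertible object of \cite{ENO}.

This theorem was lifted to the centralizer of $F$ in \cite{Sh2} and applied to module categories in \cite{JY}. It was rederived from Nakayama functors in \cite{FSS}, and that formalism was extended to tensor categories with enough projectives in \cite{SS}. A Hopf-monadic treatment is given in \cite{CHR}. In these works the relative modular object belongs to a functor with an exact adjoint. This leaves out the inclusion $\Vect\to\cD$ for non-semisimple $\cD$. It also leaves out restriction from a reductive group to a Borel subgroup, although Serre duality says that the derived adjoints of this functor differ by a character.

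To include such functors, we use the relative dualizing complex $\omega_F$ of Grothendieck--Neeman duality \cite{Ne,BDS}. We say that $F$ \emph{has a relative modular object $\chi_F$, of degree $d_F$}, if the cohomology of $\omega_F$ is an invertible object $\chi_F^*$ placed in degree $-d_F$. Taking the functor $\Vect\to\cC$, we obtain the notion of a modular object $\alpha_\cC$ of degree $d_\cC$. Tensor categories with enough projectives have modular objects of degree $0$, and these are the usual ones. Representation categories of algebraic groups in characteristic zero have modular objects too. Our first theorem imposes no condition on the functor.

\begin{theorem*}[Theorem~\ref{thm:formula}]
Let $F\colon\cC\to\cD$ be any tensor functor, and suppose that $\cC$ has a modular object. Then $F$ has a relative modular object if and only if $\cD$ has a modular object. In that case $d_F=d_\cD-d_\cC$, and \eqref{eq:Sh} holds.
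\end{theorem*}

Our main result concerns the existence of $\chi_F$ when nothing is known about modular objects of $\cC$ and $\cD$. Let $R^i$ be the derived functors of the right adjoint of $F$ on ind-objects. Call $F$ \emph{proper of dimension $d$} if the $R^i$ preserve objects of finite length, $R^d\neq0$, and $R^i=0$ for $i>d$. Then $F\colon\Db(\cC)\to\Db(\cD)$ has a left adjoint $\bL$ and a right adjoint $\bR$.

\begin{theorem*}[Theorem~\ref{thm:main} and Corollary~\ref{cor:Hopf}]
Let $F\colon \cC\to\cD$ be a surjective tensor functor that is proper of dimension $d$. Assume one of the following:
\begin{enumerate}
\item[(a)] $F$ is central, for example braided;
\item[(b)] $F$ is corestriction along a surjection $A\to K$ of Hopf algebras with bijective antipodes, and $A$ is noetherian;
\item[(c)] $d\le1$.
\end{enumerate}
Then $F$ has a relative modular object, of degree $d$, and for $V\in\cD$ there are natural isomorphisms
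\[
\bR(V)\cong\bL(\chi_F\otimes V)[-d],\qquad R^i(V)^*\cong R^{d-i}(\chi_F^*\otimes V^*).
\]
\end{theorem*}

No assumption is made on projective objects, finite generation or growth. Neither surjectivity nor the uniform bound $d$ can be omitted, even for symmetric functors (Examples~\ref{ex:free} and~\ref{ex:infinite}). It is natural to expect that (a)--(c) can be omitted. We have neither a proof nor a counterexample; see Remark~\ref{rem:open}.

For ordinary and quantum flag varieties the duality is known \cite{Ja,APW}. Homogeneous spaces in certain symmetric categories of moderate growth are constructed in \cite{CS}, but we use no such geometry. The formal part of our argument (\S\ref{subsec:adj} and \S\ref{subsec:proper}) adapts Balmer, Dell'Ambrogio and Sanders \cite{BDS} to the non-symmetric setting. They show that the dualizing object is invertible if compactness can be detected by twisted direct images \cite[Theorem 1.9]{BDS}. The substance of our proof in cases (a) and (b) is that such a detection property holds for bounded complexes. It is proved with the canonical algebra of \cite{ENO,Sh1}.

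The paper is arranged as follows. Section~\ref{sec:prelim} sets up the adjunctions, and Section~\ref{sec:rel} proves the formula. Section~\ref{sec:alg} attaches a cohomological dimension to modules over the canonical algebra. Section~\ref{sec:main} proves the existence theorem, and Section~\ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor categories}

The base field $k$ is algebraically closed (but see Remark~\ref{rem:general}), and $(-)^\vee$ is the linear dual. A \emph{tensor category} is a locally finite $k$-linear abelian rigid monoidal category with bilinear tensor product and $\mathrm{End}(\one)=k$ \cite{EGNO}. Our duals satisfy
\[
\Hom(U\otimes V,W)\cong\Hom(U,W\otimes V^*),\qquad \Hom(V\otimes U,W)\cong\Hom(U,{}^*V\otimes W).
\]
A \emph{tensor functor} $F\colon\cC\to\cD$ is an exact $k$-linear strong monoidal functor; it is faithful. It is \emph{surjective} if every object of $\cD$ is a subquotient of some $FY$. It is \emph{central} if $\cC$ is braided and $F$ lifts to a braided functor from $\cC$ to the center of $\cD$.

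An object of $\Ind\cC$ is called \emph{finite} if it has finite length, that is, lies in $\cC$. The tensor product of $\Ind\cC$ is exact, and a product of non-zero objects is non-zero. If $M\otimes N$ is invertible, then so are $M$ and $N$.

\subsection{Complexes of injectives}

Let $\bK(\cC)$ be the homotopy category of complexes of injective objects of $\Ind\cC$. Write $\bi M$ for an injective resolution of a bounded below complex $M$. By Krause \cite[\S2]{Kr}, the category $\bK(\cC)$ is compactly generated, and $\bi$ identifies $\Db(\cC)$ with its compact objects. Moreover, homotopy classes of maps $\bi M\to N$ and $M\to N$ agree for $N\in\bK(\cC)$. We usually omit $\bi$. A bounded below complex of injectives is compact if its total cohomology is finite.

If $I$ is injective, then so are $M\otimes I$ and $I\otimes M$ for any $M\in\Ind\cC$. This follows by adjunction for finite $M$, and by filtered colimits in general. As in \cite{BK}, $\bK(\cC)$ is therefore a monoidal category with unit $\bi\one$. Indeed, $N\to N\otimes\bi\one$ is a homotopy equivalence for compact $N$, and hence for all $N$. Compact objects have duals, and $\rH^*(M\otimes N)\cong\rH^*(M)\otimes\rH^*(N)$.

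\subsection{Adjoints of a tensor functor}\label{subsec:adj}

Let $F\colon\cC\to\cD$ be a tensor functor, and let $R=R_F$ be the right adjoint of its extension to ind-objects. The functor $R$ preserves injectives and filtered colimits. It satisfies the projection formulas
\begin{equation}\label{eq:proj}
R(FM\otimes N)\cong M\otimes R(N),\qquad R(N\otimes FM)\cong R(N)\otimes M,
\end{equation}
by rigidity for finite $M$ and by colimits in general.

We write $F$ also for the monoidal functor $F(-)\otimes\bi\one\colon\bK(\cC)\to\bK(\cD)$. Its right adjoint $\bR$ applies $R$ termwise and satisfies \eqref{eq:proj}. Since $\bR$ preserves coproducts, it has a right adjoint $\bG$ by Brown representability \cite{Ne}. Taking adjoints in \eqref{eq:proj} shows that $\bG$ is a module functor over the compact objects, on either side:
\begin{equation}\label{eq:G}
\bG(Y\otimes N)\cong FY\otimes\bG(N),\qquad \bG(N\otimes Y)\cong\bG(N)\otimes FY\qquad(Y\in\Db(\cC)).
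\end{equation}

\section{The relative modular object}\label{sec:rel}

\subsection{Definitions}

Put $\omega_F=\bG(\one)$, and let $\omega_\cC$ be this complex for the functor $\Vect\to\cC$. Thus
\begin{equation}\label{eq:omega}
\Hom(N,\omega_\cC)\cong\Hom(\one,N)^\vee\quad(N\in\bK(\cC)),\qquad \omega_\cD\cong\bG(\omega_\cC).
\end{equation}
The cohomology of $\omega_\cC$ is an analogue of Tate's dualizing module for profinite groups \cite{Se}.

\begin{definition}
If $\rH^*(\omega_F)$ is an invertible object $\chi_F^*$ placed in degree $-d_F$, we call $\chi_F$ the \emph{relative modular object} of $F$ and $d_F$ its \emph{degree}. If $\rH^*(\omega_\cC)$ is an invertible object $\alpha_\cC$ placed in degree $-d_\cC$, we call $\alpha_\cC$ the \emph{modular object} of $\cC$.
\end{definition}

\begin{example}\label{ex:Frob}
Suppose that $\cC$ has enough projectives. A projective $P\in\cC$ is also injective. So \eqref{eq:omega} shows that $\Hom(P,\rH^i(\omega_\cC))$ is $\Hom(\one,P)^\vee$ for $i=0$ and vanishes otherwise. Hence $\rH^*(\omega_\cC)$ is the top of the injective hull of $\one$, placed in degree $0$. This object is invertible \cite{SS}, so $\cC$ has a modular object of degree $0$.

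For finite $\cC$, the modular object of \cite{Sh1} is the invertible object $\int^X\Hom(\one,X)^\vee\otimes_k X$. By the Yoneda lemma, $\Hom(P,-)$ sends it to $\Hom(\one,P)^\vee$. So the two definitions agree.
\end{example}

\subsection{A formula for the relative modular object}

\begin{theorem}\label{thm:formula}
Let $F\colon\cC\to\cD$ be any tensor functor, and suppose that $\cC$ has a modular object. Then, for all $i$,
\[
\rH^{i}(\omega_F)\otimes F(\alpha_\cC)\cong\rH^{i-d_\cC}(\omega_\cD)\cong F(\alpha_\cC)\otimes\rH^i(\omega_F).
\]
In particular, $F$ has a relative modular object if and only if $\cD$ has a modular object. In that case $d_F=d_\cD-d_\cC$ and
\[
F(\alpha_\cC)\otimes\alpha_\cD^*\cong\chi_F\cong\alpha_\cD^*\otimes F(\alpha_\cC).
\]
\end{theorem}

\begin{proof}
Put $e=\omega_\cC\otimes\alpha_\cC^*[-d_\cC]$. Its cohomology is $\one$ in degree $0$, so there is a quasi-isomorphism $\epsilon\colon e\to\one$ in $\bK(\cC)$. By \eqref{eq:G} and \eqref{eq:omega}, we have $\bG(e)\cong\omega_\cD\otimes F(\alpha_\cC)^*[-d_\cC]$. It suffices to prove that $\bG(\epsilon)\colon\bG(e)\to\omega_F$ is a quasi-isomorphism. This gives the first isomorphism, and the second follows by reversing the tensor products.

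Choose a finite subobject $V$ of the $0$-cocycles of $e$ that maps onto $\rH^0(e)$. This gives $g\colon V\to e$ such that $f=\epsilon g\colon V\to\one$ is an epimorphism of $\cC$. Using \eqref{eq:omega} twice, we get
\[
\Hom(V\otimes e,e)\cong\Hom(\one,V\otimes\omega_\cC)^\vee\cong\Hom(V^*,\omega_\cC)^\vee\cong\Hom(\one,V^*)^{\vee\vee}.
\]
This space has the same finite dimension as $\Hom(V,\one)$. The map $\rH^0\colon\Hom(V\otimes e,e)\to\Hom(V,\one)$ has the section $h\mapsto h\otimes\id_e$, so it is bijective. It follows that $g\circ(\id_V\otimes\epsilon)=f\otimes\id_e$. Applying $\bG$ and \eqref{eq:G}, we obtain
\[
\bG(\epsilon)\circ\bG(g)=F(f)\otimes\id_{\omega_F},\qquad
\bG(g)\circ(\id_{FV}\otimes\bG(\epsilon))=F(f)\otimes\id_{\bG(e)}.
\]
Since $F(f)$ is an epimorphism, the first equation shows that $\rH^*\bG(\epsilon)$ is onto. If $M$ is its kernel, the second shows that the epimorphism $F(f)\otimes\id_M\colon FV\otimes M\to M$ is zero. Hence $M=0$.
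\end{proof}

\begin{corollary}\label{cor:finite}
Every tensor functor $F$ between finite tensor categories has a relative modular object, of degree $0$, and it is given by \eqref{eq:Sh}. Up to isomorphism, it is the only invertible object such that $R(P)\cong L(\chi_F\otimes P)$ naturally in projective $P\in\cD$.
\end{corollary}

\begin{proof}
The first claim follows from Example~\ref{ex:Frob} and the theorem. For $Y\in\cC$, \eqref{eq:G} gives
\[
\Hom(RP,Y)\cong\Hom(P,\omega_F\otimes FY)\cong\Hom(P,\chi_F^*\otimes FY)\cong\Hom(L(\chi_F\otimes P),Y).
\]
Taking $Y=\one$ shows that $\chi_F$ is determined by this property.
\end{proof}

\begin{remark}\label{rem:general}
For perfect $F$, our $\chi_F$ is thus that of \cite{Sh1}. The proofs of Theorem~\ref{thm:formula} and Corollary~\ref{cor:finite} use neither that $k$ is algebraically closed nor that $\one$ is simple. So they contain \eqref{eq:Sh} in the full generality of \cite{Sh1}. The isomorphism on projectives in the corollary can also be read off from the Nakayama functors of \cite{FSS}.
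\end{remark}

\subsection{Proper functors}\label{subsec:proper}

In this subsection $F$ is proper of dimension $d$. Then $\bR$ preserves compact objects, and $\bL(V)=\bR({}^*V)^*$ defines a left adjoint of $F\colon\Db(\cC)\to\Db(\cD)$. For $V\in\cD$, the cohomology of $\bL(V)$ lies in degrees $[-d,0]$.

\begin{lemma}\label{lem:ur}
For $V\in\Db(\cD)$ we have $\bR(\omega_F\otimes V)\cong\bL(V)\cong\bR(V\otimes\omega_F)$. The complex $\omega_F$ is isomorphic in $\bK(\cD)$ to one that vanishes in degrees $<-d$, and $\rH^i(\omega_F)=0$ for $i>0$.
\end{lemma}

\begin{proof}
For $Y\in\bK(\cC)$ we have
\[
\Hom(Y,\bR(\omega_F\otimes V))\cong\Hom(FY\otimes{}^*V,\omega_F)\cong\Hom(Y\otimes\bR({}^*V),\one)\cong\Hom(Y,\bL V).
\]
The other isomorphism is symmetric.

For $V\in\cD$ and $i<-d$ we have $\Hom(V,\omega_F[i])=\Hom(\bR V,\one[i])=0$. So every finite subobject of the $i$-cocycles lifts to the preceding term. Hence $\omega_F$ is exact in these degrees, and its cocycles there are injective by Baer's criterion. A contractible summand can therefore be split off as claimed.

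Finally, let $I\in\Ind\cD$ be injective. The functor $I\otimes-$ sends short exact sequences to split ones, so $R(I\otimes\rH^i(\omega_F))\cong\rH^i\bR(I\otimes\omega_F)$. This is the colimit of $\rH^i\bL(V)$ over finite $V\subset I$, so it vanishes for $i>0$. If $M\subset\rH^i(\omega_F)$ is finite and non-zero, choose $I\supset{}^*M$. Then $\one\subset I\otimes\rH^i(\omega_F)$, and so $i\le0$.
\end{proof}

\begin{proposition}\label{prop:duality}
A proper functor $F$ has a relative modular object if and only if $\rH^*(\omega_F)$ is finite. In that case $d_F=d$, and there are natural isomorphisms
\begin{equation}\label{eq:Serre}
\begin{gathered}
\bL(\chi_F\otimes V)[-d]\cong\bR(V)\cong\bL(V\otimes\chi_F)[-d]\qquad(V\in\Db(\cD)),\\
R^i(V)^*\cong R^{d-i}(\chi_F^*\otimes V^*)\qquad(V\in\cD).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
If $\rH^*(\omega_F)$ is finite, then $\omega_F$ is compact by Lemma~\ref{lem:ur}. For compact $V$,
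\[
\Hom(V,{}^*\omega_F\otimes\omega_F)\cong\Hom(\bR(\omega_F\otimes V),\one)\cong\Hom(\bL V,\one)\cong\Hom(V,\one).
\]
So ${}^*\omega_F\otimes\omega_F\cong\one$, and taking cohomology shows that $\chi_F$ exists. The converse is trivial. Now $\omega_F\cong\chi_F^*[d_F]$, so Lemma~\ref{lem:ur} gives \eqref{eq:Serre} with $d_F$ in place of $d$. In particular $R^i=0$ for $i>d_F$, while $R^{d_F}(\chi_F^*)\cong R(\one)^*\ne0$. Hence $d_F=d$.
\end{proof}

For proper functors, Theorem~\ref{thm:formula} has a converse. The argument is familiar from fibrations of Poincar\'e duality spaces \cite{Kl}.

\begin{proposition}\label{prop:converse}
If $F$ is proper and $\cD$ has a modular object, then $\cC$ has a modular object and $F$ has a relative modular object.
\end{proposition}

\begin{proof}
Since $\bR$ preserves compact objects, $\bG$ preserves coproducts. The canonical map $FN\otimes\omega_F\to\bG(N)$ is invertible for compact $N$ by \eqref{eq:G}, and hence for all $N$. Thus $F(\rH^*(\omega_\cC))\otimes\rH^*(\omega_F)\cong\rH^*(\omega_\cD)$. Both factors must be invertible objects placed in a single degree.
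\end{proof}

\section{The canonical algebra of a tensor functor}\label{sec:alg}

\subsection{Coefficients}

Let $\cD^{\env}=\cD\boxtimes\cD^{\mathsf{op}}$. We write $\overline W$ for $W$ viewed in $\cD^{\mathsf{op}}$, with $\overline W\otimes\overline{W'}=\overline{W\otimes W'}$. This is a tensor category whose simple objects have the form $V\boxtimes\overline W$. For a tensor functor $F\colon\cC\to\cD$, put
\[
A_F=\int^{Y\in\cC}FY\boxtimes\overline{FY}\ \in\ \Ind\cD^{\env},\qquad A_\cD=A_{\id_\cD}.
\]
The tensor product of $\cC$ makes $A_F$ an algebra. For a subobject $W\subset FY$, let $s(W)\subset A_F$ be the image of $W\boxtimes\overline{FY/W}\subset FY\boxtimes\overline{FY}$.

These objects have a concrete description. Fix an exact faithful functor $\cD\to\Vect$, not necessarily monoidal. By reconstruction \cite[\S\S1.9--1.11]{EGNO}, $\cC$ and $\cD$ become the categories of finite-dimensional right comodules over coalgebras $Q_\cC$ and $Q_\cD$, and $F$ becomes corestriction along a map $Q_\cC\to Q_\cD$. Then $\Ind\cD^{\env}$ is the category of $Q_\cD$-bicomodules, $V\boxtimes\overline W=W^\vee\otimes_kV$, and $A_F=Q_\cC$. The subspace $s(W)$ is spanned by the matrix coefficients $c_{\phi,w}$ of $Y$ with $w\in W$ and $\phi|_W=0$.

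\begin{lemma}\label{lem:kernel}
Let $F=TF'$, where $F'\colon\cC\to\cE$ and $T\colon\cE\to\cD$ are tensor functors and $F'$ is surjective. Then the canonical algebra map $A_F\to A_T$ is onto. Its kernel is the sum of the $s(TW)$, over all $Y\in\cC$ and all subobjects $W\subset F'Y$ in $\cE$.
\end{lemma}

\begin{proof}
The map is $Q_\cC\to Q_\cE$. It is onto because the coefficients of a subquotient of $F'Y$ are coefficients of $F'Y$. It clearly kills each $s(TW)$. Every element of $Q_\cC$ is a single coefficient $c_{\phi,y}$ of some $Y$. If it maps to zero, then $\phi$ vanishes on the $Q_\cE$-subcomodule $W$ generated by $y$, so $c_{\phi,y}\in s(TW)$.
\end{proof}

\subsection{Cohomological dimension}

For $M\in\Ind\cD^{\env}$, let $\Phi_M$ be the endofunctor $N\mapsto N\,\square_{Q_\cD}M$ of $\Ind\cD$, and let $\Phi^i_M$ be its right derived functors. They commute with filtered colimits in $M$ and in $N$. For injective $N$ the functor $M\mapsto\Phi_M(N)$ is exact, so there are long exact sequences in $M$. Since $R(N)=N\,\square_{Q_\cD}Q_\cC$, we have
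\begin{equation}\label{eq:PhiA}
\Phi^i_{A_F}\cong F\circ R^i,\qquad \Phi_{A_\cD}\cong\id .
\end{equation}
We also have $\Phi_{V\boxtimes\overline W}(N)=\Hom(W,N)\otimes_kV$, which gives
\begin{equation}\label{eq:PhiVW}
\Phi_{(V\boxtimes\overline W)\otimes M}(N)\cong V\otimes\Phi_M({}^*W\otimes N).
\end{equation}
Indeed, this is clear for $M=V'\boxtimes\overline{W'}$. It extends to all $M$ by the universal property of $\boxtimes$ for left exact functors, and by filtered colimits.

Put $\cd(M)=\sup\{i:\Phi_M^i\ne0\}$. Let $N$ be a bounded below complex of injectives with $\rH^i(N)=0$ for $i>m$, and let $\cd(M)\le n$. The hypercohomology spectral sequence gives
\begin{equation}\label{eq:top}
\rH^{i}\Phi_M(N)=0\quad(i>m+n),\qquad\rH^{m+n}\Phi_M(N)\cong\Phi^n_M(\rH^m(N)).
\end{equation}

The splitting used in the next proof is modelled on Doi's treatment of relative Hopf modules \cite{Do}.

\begin{lemma}\label{lem:cd}
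If $B$ is an algebra in $\Ind\cD^{\env}$ and $M$ is a right $B$-module, then $\cd(M)\le\cd(B)$.
\end{lemma}

\begin{proof}
By \eqref{eq:PhiVW}, we have $\cd(Z\otimes B)\le\cd(B)$ for simple $Z$. By extensions and filtered colimits, the same holds for every ind-object $Z$. The unit of $B$ splits the action $M\otimes B\to M$ in $\Ind\cD^{\env}$, so $M$ is a direct summand of $M\otimes B$.
\end{proof}

\section{Serre duality for surjective tensor functors}\label{sec:main}

\subsection{Main result of this section}

Throughout this section, $F\colon\cC\to\cD$ is surjective and proper of dimension $d$. Put $A=A_F$, so that $\cd(A)=d$. By Lemma~\ref{lem:kernel}, $A_\cD=A/J_\infty$, where $J_\infty$ is the sum of all the $s(W)$. A right $A$-module is \emph{finitely free} if it has the form $Z\otimes A$ with $Z\in\cD^{\env}$.

\begin{theorem}\label{thm:main}
Assume one of the following:
\begin{enumerate}
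\item[(a)] $F$ is central;
\item[(b)] $A_\cD$ has a resolution by finitely free $A$-modules;
\item[(c)] $d\le1$.
\end{enumerate}
Then $F$ has a relative modular object, of degree $d$, and the isomorphisms \eqref{eq:Serre} hold. Moreover, $\cC$ has a modular object if and only if $\cD$ has one, and then \eqref{eq:Sh} holds and $d_\cD=d_\cC+d$.
\end{theorem}

By Theorem~\ref{thm:formula} and Propositions~\ref{prop:duality} and~\ref{prop:converse}, it suffices to prove that $\rH^*(\omega_F)$ is finite.

\subsection{A finiteness criterion}

Let $N$ be a bounded below complex of injectives of $\Ind\cD$ with bounded cohomology. Call it \emph{$F$-finite} if $\rH^i\bR(V\otimes N)$ is finite for all $i$ and all $V\in\cD$. Compact objects are $F$-finite, and so is $\omega_F$ by Lemma~\ref{lem:ur}.

Call a two-sided ideal $J\subset J_\infty$ of $A$ \emph{tame} if there is a complex $\cdots\to P_1\to P_0$ of finitely free $A$-modules such that $\rH_0(P)\cong A/J$ and $J$ annihilates all the homology of $P$.

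\begin{lemma}\label{lem:tame}
Let $J$ be tame, and put $n=\cd(A/J)$. If $N$ is $F$-finite and $\rH^i(N)=0$ for $i>m$, then $\Phi^n_{A/J}(\rH^m(N))$ is finite.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cd}, we have $n\le d$. Let $P'$ be the complex $P_{d+1}\to\cdots\to P_0$, and consider the total complex $\Phi_{P'}(N)$. Each $P_p$ has a finite filtration with subquotients $(V\boxtimes\overline W)\otimes A$. By \eqref{eq:PhiA}, \eqref{eq:PhiVW} and $F$-finiteness, every cohomology object of $\Phi_{P'}(N)$ is finite.

On the other hand, the canonical truncations of $P'$ give a finite filtration of $\Phi_{P'}(N)$, with subquotients quasi-isomorphic to $\Phi_{\rH_p(P')}(N)[p]$. Lemma~\ref{lem:cd} gives $\cd\rH_p(P')\le n$ for $p\le d$, and $\cd\rH_{d+1}(P')\le d$. By \eqref{eq:top}, the subquotients with $p\ge1$ have no cohomology in degrees $\ge m+n$. Hence $\rH^{m+n}\Phi_{P'}(N)\cong\Phi^n_{A/J}(\rH^m(N))$.
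\end{proof}

\begin{proposition}\label{prop:criterion}
If there is a tame ideal $J$ with $\cd(A/J)=0$, then every $F$-finite complex has finite total cohomology.
\end{proposition}

\begin{proof}
Let $N$ be $F$-finite, with top cohomology $M=\rH^m(N)$. By Lemma~\ref{lem:tame}, $\Phi_{A/J}(M)$ is finite. As $J_\infty/J$ is an $A/J$-module, Lemma~\ref{lem:cd} gives $\Phi^1_{J_\infty/J}=0$. So $\Phi_{A/J}(M)\to\Phi_{A_\cD}(M)=M$ is onto, and $M$ is finite. Then $\tau_{<m}N$ is again $F$-finite, and we conclude by induction.
\end{proof}

This proves Theorem~\ref{thm:main} in case (b), since there we may take $J=J_\infty$.

\subsection{Proof of Theorem~\ref{thm:main} in the central case}

Assume that $F$ is central. We shall exhaust $J_\infty$ by tame ideals that come from intermediate tensor categories, and then show that one of them satisfies Proposition~\ref{prop:criterion}.

\begin{lemma}\label{lem:bar}
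For every finite subobject $Z\subset J_\infty$, the right ideal $ZA$ is two-sided and tame.
\end{lemma}

\begin{proof}
Let $c$ be the braiding of $\cC$, and let $\sigma_{Y,V}\colon FY\otimes V\to V\otimes FY$ be the half-braidings. The maps $\sigma_{Y,V}\boxtimes\overline{\sigma_{Y,W}^{-1}}$ induce a half-braiding $\tau\colon A\otimes(-)\to(-)\otimes A$ on $\Ind\cD^{\env}$, compatible with the unit and the multiplication $\mu$ of $A$. Since $\sigma_{Y,FY'}=F(c_{Y,Y'})$, dinaturality of the coend with respect to $c_{Y,Y'}$ gives $\mu\circ\tau_A=\mu$.

Therefore $\tau_Z$ makes $P_1=Z\otimes A$ an $A$-bimodule, and the multiplication $P_1\to A$ is a bimodule map. Its image $ZA$ is thus two-sided. Extend this map to a derivation of degree $-1$ of the tensor algebra $P$ of $P_1$ over $A$. Then $P$ is a differential graded algebra, with $P_p\cong Z^{\otimes p}\otimes A$ as right modules. Its homology is a graded algebra whose degree zero part is $A/ZA$. So $ZA$ annihilates all the homology.
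\end{proof}

A \emph{system} $\cS$ assigns to each $Y\in\cC$ a set $\cS(Y)$ of subobjects of $FY$ containing $0$ and $FY$. We require closure under sums, intersections, tensor products, and images and preimages under the morphisms $F(f)$. For $X\in\cC$ with $X^*\cong X$, let $\cS_X$ be the smallest system containing all subobjects of $FX$. Put
\[
J_X=\sum_{Y\in\cC}\ \sum_{W\in\cS_X(Y)}s(W).
\]
We have $\cS_X\subset\cS_{X\oplus X''}$ for self-dual $X''$. Since $\cC$ is braided, $Y^{**}\cong Y$, so every $Y$ is a summand of the self-dual object $Y\oplus Y^*$. Hence the $J_X$ form a directed family with union $J_\infty$.

\begin{lemma}\label{lem:E}
There are tensor categories $\cE_X$ and tensor functors $T_X\colon\cE_X\to\cD$ with $A_{T_X}\cong A/J_X$ as algebras. For $X'=X\oplus X''$, the functor $T_X$ factors through $T_{X'}$ by a tensor functor. Each $J_X$ is a tame ideal.
\end{lemma}

\begin{proof}
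For $W\subset FY$, put $W^\perp=(FY/W)^*\subset F(Y^*)$, and define ${}^\perp W$ likewise. These operations exchange sums with intersections and images with preimages. Also
\[
(W\otimes W')^\perp=W'^\perp\otimes F(Y^*)+F(Y'^*)\otimes W^\perp\qquad(W\subset FY,\ W'\subset FY').
\]
So the subobjects whose two annihilators belong to $\cS_X$ form a system. It contains all subobjects of $FX$, because $X$ is self-dual. Thus $\cS_X$ is closed under annihilators.

An object of $\cE_X$ is a triple $(Y,W'\subset W)$ with $W',W\in\cS_X(Y)$, and $T_X$ sends it to $W/W'$. A morphism is a morphism $f\colon W_1/W_1'\to W_2/W_2'$ of $\cD$ whose graph $\Gamma_f$, pulled back to $W_1\oplus W_2$, belongs to $\cS_X(Y_1\oplus Y_2)$. The graphs of composites, linear combinations, inverses and maps induced from $\cC$ are formed by the operations of a system. So are kernels and images. Hence $\cE_X$ is abelian, and $T_X$ is exact and faithful.

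The tensor product of two objects is
\[
(Y_1\otimes Y_2,\ W_1'\otimes W_2+W_1\otimes W_2'\subset W_1\otimes W_2).
\]
It is functorial, since tensoring $f$ with the identity of $(Y_3,W_3'\subset W_3)$ gives the graph $\Gamma_f\otimes W_3+(W_1\oplus W_2)\otimes W_3'$, and symmetrically. A left dual of $(Y,W'\subset W)$ is $(Y^*,W^\perp\subset W'^\perp)$. The evaluation and coevaluation are obtained from those of $Y$ by passing to subobjects and quotients in $\cE_X$. Right duals are similar. So $\cE_X$ is a tensor category, and it is a subcategory of $\cE_{X'}$.

The tensor functor $Y\mapsto(Y,0\subset FY)$ from $\cC$ to $\cE_X$ is surjective, and the subobjects of the image of $Y$ are the members of $\cS_X(Y)$. By Lemma~\ref{lem:kernel}, $J_X$ is an ideal and $A_{T_X}\cong A/J_X$.

Let $Z$ be the sum of the $s(W)$ over all $W\subset FX$. It is finite, since it lies in the image of $FX\boxtimes\overline{FX}$. Put $J=ZA\subset J_X$. By Lemma~\ref{lem:bar}, it remains to show that $J=J_X$. For this it suffices that the subobjects $W$ with $s(W)\subset J$ form a system.

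The condition $s(W)\subset J$ says that $W$ is stable under all elements of $Q_\cC^\vee$ that vanish on $J$. These elements act naturally on all objects of $\cC$. So the condition is preserved by sums, intersections, images and preimages. Finally, $W\otimes W'=(W\otimes FY')\cap(FY\otimes W')$ gives $s(W\otimes W')\subset s(W)A+A\,s(W')$. As $J$ is two-sided, the condition is preserved by tensor products.
\end{proof}

\begin{lemma}\label{lem:zero}
There is an $X$ with $\cd(A/J_X)=0$.
\end{lemma}

\begin{proof}
Let $n\le d$ be the least value of $\cd(A/J_X)$, and fix $X$ attaining it. Suppose that $n>0$. For $X'=X\oplus X''$, write $T=T_X=T'U$ with $T'=T_{X'}$, and put
\[
S=\Phi^n_{A/J_X}=T\circ R_T^n,\qquad S'=\Phi^n_{A/J_{X'}}=T'\circ R^n_{T'}.
\]
By Lemma~\ref{lem:cd} and minimality, $\cd(A/J_{X'})=n$. So $S$ and $S'$ are non-zero and right exact. They preserve finite objects by Lemma~\ref{lem:tame}. The map $S\to S'$ is onto, because $\cd(J_{X'}/J_X)\le n$.

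Choose $V\in\cD$ with $S(V)\ne0$. The colimit of $S'(V)$ over the ideals $J_{X'}$ is $\Phi^n_{A_\cD}(V)=0$. Since $S(V)$ is finite, we can fix $X'$ with $S'(V)=0$.

Next choose $W\in\cD$ such that the finite object $E=R^n_{T'}(W)$ is non-zero. Replacing $W$ by $W\otimes T'({}^*E)$ replaces $E$ by $E\otimes{}^*E$. So we may assume that there is an epimorphism $S'(W)\to\one$.

Since $R_T=R_UR_{T'}$, the projection formulas for $T'$ give isomorphisms of complexes
\[
R_T\bigl(T'R_{T'}(\bi V)\otimes\bi W\bigr)\cong R_U\bigl(R_{T'}(\bi V)\otimes R_{T'}(\bi W)\bigr)\cong R_T\bigl(\bi V\otimes T'R_{T'}(\bi W)\bigr).
\]
On both sides, $R_T$ is applied to a bounded below complex of injectives with no cohomology above degree $n$. Apply $T$ and take $\rH^{2n}$. By \eqref{eq:top}, we get
\[
S(S'(V)\otimes W)\cong S(V\otimes S'(W)).
\]
The left side is zero, while the right side maps onto $S(V)\neq0$. This is a contradiction.
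\end{proof}

Case (a) of Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:E} and~\ref{lem:zero} and Proposition~\ref{prop:criterion}.

\subsection{Proof of Theorem~\ref{thm:main} in dimension at most one}

\begin{lemma}\label{lem:exact}
Let $M\in\Ind\cD$. If $R(M)$ is finite and $R(M\otimes-)$ is exact on $\cD$, then $M$ is finite.
\end{lemma}

\begin{proof}
Choose a finite $M_0\subset M$ with $R(M_0)=R(M)$. We claim that $R(M_0\otimes V)=R(M\otimes V)$ for all $V\in\cD$. For $V=FY$ this follows from \eqref{eq:proj}. For $V\subset FY$ it follows because $M_0\otimes V=(M\otimes V)\cap(M_0\otimes FY)$ and $R$ preserves intersections. It passes to quotients because $R(M\otimes-)$ is exact. Since $F$ is surjective, the claim holds. Applying $\Hom(\one,-)$ gives $\Hom({}^*V,M_0)=\Hom({}^*V,M)$ for all $V$, so $M=M_0$.
\end{proof}

Put $\omega_i=\rH^{-i}(\omega_F)$. If $d=0$, then $\omega_F\cong\omega_0$, which is finite by Lemmas~\ref{lem:ur} and~\ref{lem:exact}.

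Now let $d=1$. The spectral sequence for $\bR(\omega_F\otimes V)\cong\bL(V)$ has only two columns. It shows that all $R^j(\omega_i\otimes V)$ are finite and that $R^1(\omega_0\otimes V)=0$, for all $V\in\cD$. By Lemma~\ref{lem:exact}, $\omega_0$ is finite. If it were non-zero, then $R^1(\omega_0\otimes{}^*\omega_0\otimes V)=0$ would map onto $R^1(V)$ for every $V$, contrary to $d=1$. Hence $\omega_F\cong\omega_1[1]$.

For $N\in\Ind\cD$ and $Y\in\cC$, \eqref{eq:G} now gives
\begin{equation}\label{eq:R1}
\Hom(R^1N,Y)\cong\Hom(N,\omega_1\otimes FY).
\end{equation}
Take $N=\omega_1\otimes V$, so that $R^1N\cong\rH^0\bL(V)$. Then \eqref{eq:R1} shows that $\Hom(\omega_1\otimes V,\omega_1\otimes FY)$ has the same finite dimension as $\Hom(V,FY)$. In particular $\omega_1\ne0$, and every morphism in the former space has the form $\id\otimes h$.

Choose a non-zero finite $\omega'\subset\omega_1$, and put $M=\omega_1/\omega'$. If $h\ne0$, then $\id\otimes h$ is non-zero on $\omega'\otimes V$. So $\Hom(M\otimes V,\omega_1\otimes FY)=0$ for all $V$ and $Y$. The objects $R^j(M\otimes V)$ are finite, so \eqref{eq:R1} gives $R^1(M\otimes V)=0$. By Lemma~\ref{lem:exact}, $M$ is finite, and hence so is $\omega_1$. This completes the proof of Theorem~\ref{thm:main}. \qed

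\section{Examples}\label{sec:ex}

\subsection{Hopf algebras and algebraic groups}

\begin{corollary}\label{cor:Hopf}
Let $A\to K$ be a surjection of Hopf algebras with bijective antipodes, with $A$ noetherian. Suppose that $\Cotor^i_K(V,A)$ is finite-dimensional for all $i$ and all finite-dimensional $K$-comodules $V$. Suppose also that there is a largest $d$ with $\Cotor^d_K(-,A)\ne0$. Then there is a one-dimensional $K$-comodule $\chi$ with natural isomorphisms of $A$-comodules
\[
\Cotor^i_K(V,A)^*\cong\Cotor^{d-i}_K(\chi^*\otimes V^*,A).
\]
\end{corollary}

\begin{proof}
Corestriction is a surjective tensor functor $F$, with $R^i=\Cotor^i_K(-,A)$. Here $A_F=A$ and $A_\cD=K$, as algebras in $K$-bicomodules. A submodule of a finitely free $A_F$-module is finitely generated over the ring $A$, and its generators lie in a finite-dimensional subbicomodule. So it is a quotient of a finitely free module. Hence condition (b) of Theorem~\ref{thm:main} holds.
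\end{proof}

If $A$ is finite-dimensional, then $d=0$ by the Nichols--Zoeller theorem. The corollary together with \eqref{eq:Sh} is then the theorem of \cite{FMS} for $K^\vee\subset A^\vee$.

\begin{example}
Let $P$ be an affine algebraic group in characteristic zero. Let $\mathfrak n$ be the Lie algebra of its unipotent radical $N$, and put $r=\dim\mathfrak n$. We have $\Ext^i_P(k,V)=\rH^i(\mathfrak n,V)^{P/N}$. Poincar\'e duality for $\mathfrak n$ therefore gives $\omega_{\Rep P}\cong\bigwedge^r\mathfrak n[r]$. So Theorem~\ref{thm:formula} applies to every homomorphism of such groups.

If $P$ is parabolic in a connected reductive group $G$, then restriction is proper. We obtain $d_F=r$ and $\chi_F^*=\bigwedge^r\mathfrak n$, the fibre of the canonical bundle of $G/P$. Thus the canonical bundle of a flag variety and the relative modular function of a Hopf algebra extension are computed by the same formula.
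\end{example}

\subsection{The hypotheses of Theorem~\ref{thm:main}}

\begin{example}\label{ex:free}
Surjectivity cannot be omitted. Let $k$ have characteristic $p$, and let $\cD$ be the category of finite-dimensional smooth representations of the free pro-$p$ group $\Gamma$ on two generators. The symmetric functor $\Vect\to\cD$ has $R^i=\rH^i(\Gamma,-)$, so it is proper of dimension $1$. If it had a relative modular object, then \eqref{eq:Serre} would give $2=\dim R^1(\one)=\dim R^0(\chi_F^*)\le1$.
\end{example}

\begin{example}\label{ex:infinite}
The uniform bound $d$ cannot be omitted. Let $B\subset SL_2$ be a Borel subgroup in characteristic zero, and let $F$ be restriction from $SL_2^{\mathbb N}$ to $B^{\mathbb N}$. It is symmetric and surjective. Every finite $V$ involves only finitely many factors, so $\bR(V)$ is compact.

The bundle $\mathcal O(-1)^{2}$ on $\mathbb P^1$ has no cohomology, and it corresponds to a representation $W$ of $B$ that maps onto $\one$. Given $V$, let a factor that acts trivially on $V$ act on $W$. Then $\bR(V\otimes W)=0$. Hence every morphism $V\to\omega_F[i]$ is killed by the epimorphism $V\otimes W\to V$. It follows that $\rH^*(\omega_F)=0$.
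\end{example}

\begin{remark}\label{rem:open}
We do not know whether every surjective proper tensor functor has a relative modular object. A counterexample would have dimension at least $2$, would satisfy neither (a) nor (b), and by Proposition~\ref{prop:converse} its target would have no modular object. Our proof in case (a) uses centrality only for the isomorphisms $Y^{**}\cong Y$ and for Lemma~\ref{lem:bar}. Without centrality, a finitely generated two-sided ideal of $A_F$ has no evident reason to be tame.
\end{remark}

\end{document}
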